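\documentclass[10pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ExL}{\mathsf{Ex}_L}
\newcommand{\AEx}{\mathsf{AEx}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\modad}{mod_{\mathsf{adm}}}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
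\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the Auslander correspondence for exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrard, Kvamme and van Roosmalen showed that passing to admissibly presented functors is a $2$-equivalence from exact categories to Auslander exact categories. Their proof depends on the theory of quotients of exact categories by percolating subcategories. We prove the same theorem, with no idempotent completeness hypothesis, using only elementary diagram lemmas. The exact structure on the projectives of an Auslander exact category is written down explicitly, and each axiom is checked in a few lines. Auslander's formula and the classification of exact structures by resolving subcategories follow from the same arguments.
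\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of Auslander's lasting ideas is that a category can be understood through the finitely presented functors on it. \emph{Auslander's formula} \cite{Aus66} recovers an abelian category as a quotient of its category of finitely presented functors. The \emph{Auslander correspondence} \cite{Aus71} says which functor categories occur in the finite case: up to Morita equivalence, representation-finite algebras correspond to algebras of global dimension at most two and dominant dimension at least two.

Henrard, Kvamme and van Roosmalen \cite{HKR} extended both results to arbitrary Quillen exact categories. The purpose of this paper is to give a short and self-contained proof of their theorems. For an object $X$ of an additive category we write $h_X=\Hom(-,X)$, and for a morphism $f\colon X\to Y$ we write
\[
[f]\coloneqq\coker(h_f\colon h_X\to h_Y).
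\]
A morphism in an exact category is \emph{admissible} if it is a deflation followed by an inflation.

\begin{definition}[{\cite[Definition 3.1]{HKR}}]\label{def:modad}
For an exact category $\cE$, the category $\modad(\cE)$ of \emph{admissibly presented} functors consists of the functors isomorphic to some $[f]$ with $f$ admissible. Those for which $f$ can be taken to be a deflation are called \emph{effaceable}, and form the subcategory $\eff(\cE)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{HKR}}; see Theorem \ref{thm:formula}]\label{thm:introformula}
The effaceable functors form a percolating subcategory of $\modad(\cE)$, and there is an exact equivalence $\modad(\cE)/\eff(\cE)\simeq\cE$.
\end{theorem}

The main theorem describes the categories $\modad(\cE)$ intrinsically. Given a subcategory $\cP$ of an exact category, let ${}^{\perp}\cP$ consist of the objects with no nonzero morphism to an object of $\cP$, and let $\cogen(\cP)$ consist of those with an inflation to an object of $\cP$.

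\begin{definition}[{\cite[Definition 4.1]{HKR}}]\label{def:auslander}
An \emph{Auslander exact category} is an exact category $\cA$ with enough projectives, whose subcategory $\cP$ of projectives has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{ax:torsion} $({}^{\perp}\cP,\cogen(\cP))$ is a torsion pair. That is, each $F\in\cA$ fits into a conflation $T\infl F\defl M$ with $T\in{}^{\perp}\cP$ and $M\in\cogen(\cP)$. (The vanishing of $\Hom({}^{\perp}\cP,\cogen(\cP))$ is automatic.)
\item\label{ax:adm} Every morphism with target in ${}^{\perp}\cP$ is admissible, and its image lies in ${}^{\perp}\cP$.
\item\label{ax:ext} $\Ext^1_{\cA}({}^{\perp}\cP,\cP)=0$.
\item\label{ax:dim} $\gldim(\cA)\leq 2$.
\end{enumerate}
\end{definition}

Exact categories, left exact functors and natural transformations form a $2$-category $\ExL$. Auslander exact categories, exact functors preserving projectives, and natural transformations form a $2$-category $\AEx$.

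\begin{theorem}[{\cite[Theorems 1.4 and 4.8]{HKR}}; see Section \ref{sub:equivalence}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every exact category $\cE$, the category $\modad(\cE)$ is Auslander exact.
\item Every Auslander exact category is exactly equivalent to $\modad(\cE)$ for some exact category $\cE$, which is unique up to exact equivalence.
\item The assignment $\cE\mapsto\modad(\cE)$ extends to an equivalence of $2$-categories $\ExL\to\AEx$.
\end{enumerate}
\end{theorem}

The substantial part is to recover $\cE$ from an Auslander exact category $\cA$. In \cite{HKR} one takes the quotient $\cA/{}^{\perp}\cP$. This requires a calculus of fractions and the theorem that such a quotient is again exact, both taken from \cite{Car98,HR19}. One then proves that the quotient functor reflects admissible morphisms \cite[Theorem 2.16]{HKR}, and identifies the quotient with $\cP$. The generalizations by Ebrahimi and Nasr-Isfahani \cite{EN21} and by Grevstad \cite{Gre22} rest on the same localization theorems. Sauter \cite[Chapter 2]{Sau25} sketches a variant in which only the torsion-free part of $\cA$ is retained.

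Our proof of Theorem \ref{thm:main} forms no quotient. We call a morphism of $\cP$ an inflation if it is one in $\cA$, and a deflation if it is admissible in $\cA$ with cokernel in ${}^{\perp}\cP$. Once $\cA$ is viewed as a category of $\cP$-modules, the axioms for deflations reduce to applying \ref{ax:adm} to a preimage and an intersection of submodules. The axioms for inflations follow from the reflection of $\cA$ onto $\cP$. In this way Lemma \ref{lem:closure} and Theorem \ref{thm:reconstruction}, about a page together, replace all of the localization theory. The rest of the proof also becomes shorter. Axiom \ref{ax:adm} for $\modad(\cE)$ comes from two pullbacks, the exactness of $\modad(\cE)\to\cE$ from one pushout, and the functoriality from the vanishing of a first derived functor.

Several ingredients are not new. The computations with presentations go back to Auslander \cite{Aus66}. The sequences \eqref{eq:resolution} and \eqref{eq:torsion}, the functor $L$, and the horseshoe presentation in Proposition \ref{prop:extension} all occur in \cite[Section 3]{HKR}. The construction in Lemma \ref{lem:closure}(1) is that of \cite[Proposition 4.4]{HKR}. Exact structures on \emph{idempotent complete} categories were built directly from categories of functors by Enomoto \cite{Eno18} and in \cite[Section 5.3]{HKR}, and our pushout argument is the one used in the latter. Those constructions assume conditions on both left and right modules, so that half of the axioms follow by duality. Definition \ref{def:auslander} offers neither this symmetry nor split idempotents. The point here is that \ref{ax:adm} gives the other half directly. We reprove everything that we use from these three papers.

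The classification of exact structures, which has a separate proof in \cite{HKR}, can then be deduced from the correspondence. The terminology is recalled in Section \ref{sec:resolving}.

\begin{theorem}[{\cite[Theorem 1.6]{HKR}}; see Section \ref{sec:resolving}]\label{thm:resolving}
For an idempotent complete additive category $\cC$, the assignment $\cE\mapsto\modad(\cE)$ is a bijection from the exact structures on $\cC$ to the subcategories $\cX\subseteq\smod(\cC)$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{cond:a} $\cX$ is resolving in $\cP^2(\cC)$ and $\Tr(\cX)$ is resolving in $\cP^2(\cC^{\op})$, and
\item\label{cond:b} neither $\cX$ nor $\Tr(\cX)$ contains an object of grade $1$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} lists the standard facts on which the proof relies. Section \ref{sec:formula} treats $\modad(\cE)$ and Auslander's formula. Section \ref{sec:correspondence} constructs the exact structure on the projectives and proves Theorem \ref{thm:main}. Section \ref{sec:resolving} derives Theorem \ref{thm:resolving}. A reader interested only in Theorem \ref{thm:main} may skip Sections \ref{sub:formula} and \ref{sec:resolving}.

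\subsection*{Conventions}
Categories and functors are additive, and subcategories are full and replete. We write $\Mod(\cC)$ for the abelian category of functors from $\cC^{\op}$ to abelian groups, also called $\cC$-modules, and $\smod(\cC)$ for the finitely presented ones. Categories other than $\Mod(\cC)$ are essentially small. An \emph{exact equivalence} is an equivalence which preserves and reflects conflations. A $2$-functor need only preserve composition up to coherent isomorphism. It is an equivalence when it induces equivalences on all $\Hom$-categories and reaches every object up to equivalence.

\section{Exact categories and modules}\label{sec:prelim}

In this section we collect the background material, all of which is standard.

\subsection{Exact categories}

An \emph{exact structure} on an additive category is an isomorphism-closed class of kernel-cokernel pairs $X\infl Y\defl Z$. These are called \emph{conflations}, their two morphisms are called \emph{inflations} and \emph{deflations}, and the following axioms are required together with their duals \textbf{L0}, \textbf{L1}, \textbf{L2}.
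\begin{itemize}
\item[\textbf{R0}] Every morphism $X\to 0$ is a deflation.
\item[\textbf{R1}] A composite of deflations is a deflation.
\item[\textbf{R2}] The pullback of a deflation along any morphism exists and is a deflation.
\end{itemize}
Split sequences and direct sums of conflations are conflations. We also use the following facts and their duals; see \cite[Propositions 2.12 and 2.15, Corollary 3.2, and Proposition 2.16]{Buh10}, in this order.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:pullback} The pullback $V$ of $d\colon B\defl D$ along $v\colon I\to D$ fits into conflations $\ker d\infl V\defl I$ and $V\infl B\oplus I\defl D$, where the last morphism is $(d\ \ {-v})$.
\item\label{F:admissible} The pullback of an inflation along a deflation is an inflation. By \textbf{R2}, the pullback of an admissible morphism along a deflation is therefore admissible.
\item\label{F:five} If the outer components of a morphism of conflations are deflations, then so is the middle one.
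\item\label{F:obscure} If $g$ has a kernel and some composite $gu$ is a deflation, then $g$ is a deflation.
\end{enumerate}

A functor $\Phi$ between exact categories is \emph{exact} if it preserves conflations. It is \emph{left exact} if, for each deflation $p$ with kernel $k$, the morphism $\Phi(p)$ is admissible with kernel $\Phi(k)$. A left exact functor preserves inflations, and hence preserves all admissible morphisms and their kernels.

\subsection{Presentations}

\begin{lemma}\label{lem:presentations}
Let $f\colon X\to Y$ be a morphism in an additive category $\cC$. The following hold in $\Mod(\cC)$.
\begin{enumerate}
\item If $f$ has a kernel $k$, then there is an exact sequence $0\to[k]\to h_Y\to[f]\to0$.
\item If $f=ip$ with $i$ monic, then there is an exact sequence $0\to[p]\to[f]\to[i]\to0$.
\item Morphisms $[f]\to h_Z$ correspond to morphisms $z\colon Y\to Z$ with $zf=0$. In particular, $[f]$ has no nonzero morphism to a representable functor if and only if $f$ is epic.
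\item For $u\colon Y'\to Y$, the composite $h_{Y'}\to h_Y\to[f]$ has cokernel $[(f\ u)]$. If the pullback $f'$ of $f$ along $u$ exists, then this composite has kernel $\im h_{f'}$ and image $[f']$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), exactness of $h_{\ker f}\to h_X\to h_Y$ gives $[k]\cong\im h_f$. Part (2) comes from the chain of submodules $\im h_f\subseteq\im h_i\subseteq h_Y$, and (3) is the Yoneda lemma. In (4) the cokernel is $h_Y/(\im h_f+\im h_u)$. A morphism $z\colon Z\to Y'$ lies in the kernel precisely when $uz$ factors through $f$, that is, when $z$ factors through $f'$.
\end{proof}

\subsection{Exact categories with enough projectives}

The next lemma is well known; see for instance \cite[Section 3]{EN21}.

\begin{lemma}\label{lem:embedding}
Let $\cA$ be an exact category with enough projectives $\cP$. The functor $H\colon\cA\to\Mod(\cP)$ given by $H(M)=\Hom_{\cA}(-,M)|_{\cP}$ is fully faithful. A sequence in $\cA$ is a conflation if and only if $H$ sends it to a short exact sequence.
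\end{lemma}

\begin{proof}
By projectivity, $H$ is exact. Each $M\in\cA$ is the cokernel of an admissible morphism $P_1\to P_0$ between projectives, and $H$ preserves this cokernel. The maps $\Hom(P_j,N)\to\Hom(HP_j,HN)$ are bijective by the Yoneda lemma. Taking kernels shows that $\Hom(M,N)\to\Hom(HM,HN)$ is bijective.

Suppose that $H$ sends $M'\to M\to M''$ to a short exact sequence. As $H$ is fully faithful, the first morphism is a kernel of the second. A deflation $P\defl M''$ with $P\in\cP$ lifts to $M$, so the second morphism is a deflation by \ref{F:obscure}.
\end{proof}

We may thus regard $\cA$ as a subcategory of $\Mod(\cP)$. A morphism of $\cA$ is then admissible if and only if its kernel, image and cokernel in $\Mod(\cP)$ belong to $\cA$.

\section{Admissibly presented functors and Auslander's formula}\label{sec:formula}

In this section $\cE$ is an exact category. Whenever $f\colon X\to Y$ is an admissible morphism of $\cE$, we name its kernel, factorization and cokernel as follows:
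\[
K\overset{k}{\infl}X\overset{p}{\defl}I\overset{i}{\infl}Y\overset{c}{\defl}C.
\]
All four morphisms are admissible, so Lemma \ref{lem:presentations}(1),(2) gives short exact sequences with terms in $\modad(\cE)$:
\begin{align}
&0\to h_K\to h_X\to[k]\to0, &&0\to[k]\to h_Y\to[f]\to0,\label{eq:resolution}\\
&0\to[p]\to[f]\to[i]\to0, &&0\to[i]\to h_C\to[c]\to0.\label{eq:torsion}
\end{align}
Moreover, $h_Y$ is projective in $\Mod(\cE)$. Any short exact sequence of modules ending in $[f]$ is therefore the lower row of a commutative diagram
\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix@R=1.5em{
0\ar[r]&[k]\ar[r]\ar[d]_{\psi}&h_Y\ar[r]\ar[d]&[f]\ar[r]\ar@{=}[d]&0\\
0\ar[r]&F'\ar[r]&F\ar[r]&[f]\ar[r]&0
}}
\end{equation}
whose left square is a pushout.

\subsection{Basic properties}

\begin{proposition}\label{prop:extension}
The subcategory $\modad(\cE)\subseteq\Mod(\cE)$ is closed under extensions. It is thus an exact category, whose conflations are the short exact sequences with terms in $\modad(\cE)$.
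\end{proposition}

\begin{proof}
Consider \eqref{eq:pushout} with $F'=[g]$, where $g\colon A\to B$ is admissible with cokernel $d\colon B\defl D$. Lift $h_X\to[k]\xrightarrow{-\psi}[g]$ to a morphism $l\colon X\to B$. The pushout square shows that $F\cong[m]$ for
\[
m=\begin{pmatrix}g&l\\0&f\end{pmatrix}\colon A\oplus X\to B\oplus Y.
\]
By construction $lk$ factors through $g$. Hence $dlk=0$, and $dl=vp$ for some $v\colon I\to D$. Let $V$ be the pullback of $d$ along $v$. By \ref{F:pullback}, $m$ factors as
\[
A\oplus X\xrightarrow{e}V\infl B\oplus I\infl B\oplus Y,
\]
where $e$ has components $(g\ l)$ and $(0\ p)$. Now $e$ is the middle component of a morphism from the split conflation $A\infl A\oplus X\defl X$ to the conflation $\im g\infl V\defl I$. The outer components are the deflations $A\defl\im g$ and $p$. So $e$ is a deflation by \ref{F:five}, and $m$ is admissible.
\end{proof}

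\begin{proposition}\label{prop:A2}
In $\modad(\cE)$, every morphism with effaceable target is admissible and has effaceable image.
\end{proposition}

\begin{proof}
Let $\varphi\colon[f]\to[g]$, where $f\colon X\to Y$ is admissible and $g\colon A\defl B$ is a deflation. The composite $h_Y\to[f]\to[g]$ is induced by some $u\colon Y\to B$. Let $g'\colon A'\defl Y$ be the pullback of $g$ along $u$, and let $f'$ be the pullback of $f$ along $g'$. By Lemma \ref{lem:presentations}(4), we have $\coker\varphi\cong[(g\ u)]$ and $\im\varphi\cong[g']$, while $\ker\varphi$ is the image of $h_{A'}\to h_Y\to[f]$. The same lemma identifies this last image with $[f']$. Finally, $(g\ u)$ and $g'$ are deflations by \ref{F:pullback}, and $f'$ is admissible by \ref{F:admissible}.
\end{proof}

\begin{proposition}\label{prop:L}
The Yoneda embedding $h\colon\cE\to\modad(\cE)$ is left exact and has a left adjoint $L$ with $Lh\cong1$. Moreover:
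\begin{enumerate}
\item The unit $\eta_F\colon F\to h_{LF}$ is admissible, with effaceable kernel and cokernel.
\item $F$ is effaceable if and only if $LF=0$, if and only if $\Hom(F,h_Z)=0$ for all $Z\in\cE$.
\item $L$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Left exactness of $h$ is expressed by \eqref{eq:resolution}. By Lemma \ref{lem:presentations}(3), the composite $[f]\defl[i]\infl h_C$ from \eqref{eq:torsion} is universal among morphisms from $[f]$ to representable functors. So $L$ exists, with $L[f]=C$, and $Lh\cong1$ because $h$ is fully faithful.
\begin{enumerate}
\item By \eqref{eq:torsion}, the kernel of $\eta_{[f]}$ is $[p]$ and its cokernel is $[c]$.
\item An admissible morphism $f$ is a deflation exactly when $C=0$. The second equivalence holds by adjunction.
\item Write a given conflation as the lower row of \eqref{eq:pushout}. The left adjoint $L$ preserves pushouts and cokernels, and it sends $[k]\to h_Y$ to the inflation $i\colon I\infl Y$. By \textbf{L2}, $LF'\to LF$ is an inflation, and its cokernel is $LF\to L[f]$.\qedhere
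\end{enumerate}
\end{proof}

\subsection{Left exact functors}

For a functor $\Phi\colon\cE\to\cE'$, let $\Phi_!\colon\Mod(\cE)\to\Mod(\cE')$ be the left adjoint of restriction along $\Phi$. It is right exact and satisfies $\Phi_!h\cong h\Phi$.

\begin{proposition}\label{prop:functors}
Let $\cE'$ and $\cD$ be exact categories.
\begin{enumerate}
\item If $\Phi\colon\cE\to\cE'$ is left exact, then $\Phi_!$ restricts to an exact functor $\modad(\cE)\to\modad(\cE')$.
\item If $\Psi,\Psi'\colon\modad(\cE)\to\cD$ are exact, then each natural transformation $\Psi h\to\Psi'h$ has a unique extension $\Psi\to\Psi'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\leavevmode
\begin{enumerate}
\item If $f$ is admissible, then $\Phi(f)$ is admissible with kernel $\Phi(k)$. Thus $\Phi_![f]\cong[\Phi(f)]$ lies in $\modad(\cE')$, and the projective resolution $0\to h_K\to h_X\to h_Y$ of $[f]$ stays exact under $\Phi_!$. The first left derived functor of $\Phi_!$ therefore vanishes on $\modad(\cE)$, which gives exactness.
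\item We have $\Psi[f]=\coker\Psi(h_f)$, and likewise for $\Psi'$. So a transformation $\Psi h\to\Psi'h$ induces exactly one compatible morphism $\Psi[f]\to\Psi'[f]$. Since morphisms of modules lift to presentations, these morphisms are natural and independent of the presentation.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
It follows that $\Psi\mapsto\Psi h$ is an equivalence from exact functors $\modad(\cE)\to\cE'$ to left exact functors $\cE\to\cE'$, with quasi-inverse $\Phi\mapsto L\Phi_!$. This is the $2$-adjunction of \cite[Corollary 3.15]{HKR}.
\end{remark}

\subsection{Auslander's formula}\label{sub:formula}

A nonempty subcategory $\cT$ of an exact category $\cA$ is \emph{percolating} if it has two properties. First, the middle term of a conflation lies in $\cT$ exactly when both outer terms do. Second, every morphism with source or target in $\cT$ is admissible with image in $\cT$.

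Let $\Sigma$ be the class of admissible morphisms with kernel and cokernel in $\cT$. The quotient $Q\colon\cA\to\cA/\cT$ is obtained by formally inverting $\Sigma$. Its conflations are defined to be the sequences isomorphic to the image of a conflation of $\cA$. We do not assume that these form an exact structure; in our case this is part of the conclusion.

\begin{theorem}[Auslander's formula]\label{thm:formula}
\leavevmode
\begin{enumerate}
\item The subcategory $\eff(\cE)\subseteq\modad(\cE)$ is percolating.
\item $L$ induces an equivalence $\modad(\cE)/\eff(\cE)\to\cE$ which preserves and reflects conflations. In particular, the quotient is an exact category.
\item For any exact category $\cD$, composition with $L$ is an equivalence from exact functors $\cE\to\cD$ to exact functors $\modad(\cE)\to\cD$ vanishing on $\eff(\cE)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note first that every conflation $K\infl X\defl I$ of $\cE$ is, up to isomorphism, the image under $L$ of a conflation, namely of $h_K\infl h_X\defl[k]$.
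\begin{enumerate}
\item The condition on conflations holds because $\eff(\cE)$ is the kernel of the exact functor $L$. Morphisms with effaceable target are covered by Proposition \ref{prop:A2}. By \eqref{eq:torsion}, a morphism $T\to[f]$ with $T$ effaceable factors through $[p]\infl[f]$, since its composite with $[f]\to h_C$ vanishes. Proposition \ref{prop:A2} then applies to $T\to[p]$.
\item An exact functor vanishing on $\eff(\cE)$ inverts $\Sigma$, so $L=\overline{L}Q$ for a functor $\overline{L}$. We have $\overline{L}Qh\cong1$. Each $\eta_F$ lies in $\Sigma$, so $Q\eta$ gives an isomorphism $1\cong Qh\overline{L}$. Thus $\overline{L}$ is an equivalence. It preserves conflations because $L$ is exact, and it reflects them by the initial observation.
\item If $\Psi$ is exact and vanishes on $\eff(\cE)$, then $\Psi\eta$ is an isomorphism $\Psi\cong(\Psi h)L$. The initial observation shows that $\Psi h$ is exact. So $\Psi\mapsto\Psi h$ is a quasi-inverse.\qedhere
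\end{enumerate}
\end{proof}

\section{The Auslander correspondence}\label{sec:correspondence}

In this section we check the axioms of Definition \ref{def:auslander} for $\modad(\cE)$, and then show how these axioms produce an exact structure on the projectives.

\subsection{From exact categories to Auslander exact categories}

\begin{proposition}\label{prop:forward}
For any exact category $\cE$, the category $\modad(\cE)$ is Auslander exact, and its projective objects are the representable functors.
\end{proposition}

\begin{proof}
Representable functors are projective, so \eqref{eq:resolution} shows that there are enough projectives and that \ref{ax:dim} holds. A projective $F$ is a retract of some $h_Y$. Then $\eta_F$ is a retract of the isomorphism $\eta_{h_Y}$, so $F\cong h_{LF}$.

Proposition \ref{prop:L}(2) now gives ${}^{\perp}\cP=\eff(\cE)$. Hence \ref{ax:torsion} follows from \eqref{eq:torsion}, and \ref{ax:adm} is Proposition \ref{prop:A2}. For \ref{ax:ext}, write an effaceable functor as $[p]$ for a conflation $K\infl X\overset{p}{\defl}I$. By \eqref{eq:resolution}, $\Ext^1([p],h_Z)$ is the homology of $\Hom(I,Z)\to\Hom(X,Z)\to\Hom(K,Z)$. This vanishes because $p$ is the cokernel of $K\infl X$.
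\end{proof}

\subsection{The exact structure on the projectives}

Fix an Auslander exact category $\cA$ with projectives $\cP$, and put $\cT={}^{\perp}\cP$. By Lemma \ref{lem:embedding} we regard $\cA$ as a subcategory of $\Mod(\cP)$, where we form kernels, images and quotients. Unless otherwise stated, the word ``admissible'' and the arrows $\infl$ and $\defl$ refer to $\cA$.

By its definition, $\cT$ is closed under extensions and quotients within $\cA$. By \ref{ax:dim} and Schanuel's lemma, an admissible morphism between projectives has a projective kernel. A \emph{reflection} of $F\in\cA$ is a morphism $F\to P$ with $P\in\cP$, through which every morphism from $F$ to an object of $\cP$ factors uniquely.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Any inflation $M\infl Z$ with $Z\in\cP$ factors as $M\infl\overline{M}\infl Z$, where $\overline{M}\in\cP$ and $\overline{M}/M\in\cT$.
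\item An inflation $M\infl Z$ with $Z\in\cP$ and $Z/M\in\cT$ is a reflection.
\item Every object of $\cA$ has a reflection. Consequently, $\cP$ is closed under those limits which exist in $\cA$.
\item For an inflation $X\infl Y$ with $X,Y\in\cP$, the reflection of $Y/X$ is an inflation with cokernel in $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item By \ref{ax:torsion} there are a conflation $T\infl Z/M\defl N$ with $T\in\cT$ and an inflation $N\infl P$ with $P\in\cP$. Let $\overline{M}$ be the kernel of $Z\defl N\infl P$. It is projective, and $\overline{M}/M\cong T$.
\item For $P\in\cP$ we have $\Hom(Z/M,P)=0$, and $\Ext^1_{\cA}(Z/M,P)=0$ by \ref{ax:ext}. So $\Hom(Z,P)\to\Hom(M,P)$ is bijective.
\item Given $F$, choose $T\infl F\defl M$ as in \ref{ax:torsion}. By (1) and (2), the composite $F\defl M\infl\overline{M}$ is a reflection. The assertion about limits holds for any full, replete, reflective subcategory.
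\item For $T\in\cT$, the exact sequence $\Hom(T,Y)\to\Hom(T,Y/X)\to\Ext^1_{\cA}(T,X)$ has vanishing outer terms. So $Y/X\in\cogen(\cP)$ by \ref{ax:torsion}, and (1) and (2) apply.\qedhere
\end{enumerate}
\end{proof}

\begin{definition}
A morphism of $\cP$ is a \emph{$\cP$-inflation} if it is an inflation in $\cA$. It is a \emph{$\cP$-deflation} if it is admissible in $\cA$ and its cokernel lies in $\cT$.
\end{definition}

\begin{theorem}\label{thm:reconstruction}
\leavevmode
\begin{enumerate}
\item The $\cP$-inflations and $\cP$-deflations are the inflations and deflations of an exact structure on $\cP$.
\item For this structure, $\cA=\modad(\cP)$ as exact categories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take as conflations the sequences $X\xrightarrow{f}Y\xrightarrow{g}Z$ in which $g$ is a $\cP$-deflation with kernel $f$. Here $X$ is projective, so $f$ is a $\cP$-inflation. By Lemma \ref{lem:closure}(2), $Y/X\infl Z$ is a reflection, so $g$ is the cokernel of $f$ in $\cP$. Conversely, Lemma \ref{lem:closure}(4) shows that every $\cP$-inflation $X\infl Y$ occurs in such a sequence, with $Z$ the reflection of $Y/X$. Axioms \textbf{R0}, \textbf{L0} and \textbf{L1} are inherited from $\cA$, and three axioms remain.

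\smallskip
\textbf{L2.} Let $X\infl Y$ be a $\cP$-inflation and $X\to X'$ a morphism of $\cP$. Form the pushout $X'\infl G$ in $\cA$, and let $G\to Y'$ be the reflection. Then $Y'$ is the pushout in $\cP$. By the dual of \ref{F:pullback}, $G$ is the cokernel of an inflation $X\infl Y\oplus X'$, so $G\to Y'$ is an inflation by Lemma \ref{lem:closure}(4). Hence $X'\infl G\infl Y'$ is a $\cP$-inflation.

\smallskip
\textbf{R2.} Let $g\colon Y\to Z$ be a $\cP$-deflation with image $M$, and let $u\colon Z'\to Z$ be a morphism of $\cP$. Axiom \ref{ax:adm}, applied to $Z'\to Z/M$, shows that $u^{-1}(M)\to Z'$ is an inflation with cokernel in $\cT$. Pulling back $Y\defl M$ gives two pullback squares in $\cA$:
\[
\xymatrix@R=1.5em{
Y'\ar@{->>}[r]\ar[d]&u^{-1}(M)\ \ar@{>->}[r]\ar[d]&Z'\ar[d]^{u}\\
Y\ar@{->>}[r]&M\ \ar@{>->}[r]&Z.
}
\]
The outer rectangle is a pullback, so $Y'\in\cP$ by Lemma \ref{lem:closure}(3). The upper row is the required $\cP$-deflation.

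\smallskip
\textbf{R1.} Let $g\colon Y\to Z$ and $g'\colon Z\to W$ be $\cP$-deflations. Put $M=\im g$, $K=\ker g'$ and $N=\im g'$; these lie in $\cA$. By \ref{ax:adm}, the morphism $K\to Z/M$ is admissible. So its kernel $K\cap M$ lies in $\cA$, and its cokernel
\[
Z/(K+M)\cong N/g'(M)
\]
lies in $\cT$. By \ref{ax:adm} again, the kernel $g'(M)$ of $N\to N/g'(M)$ lies in $\cA$. Therefore $g'g$ factors in $\cA$ as
\[
Y\defl M\defl g'(M)\infl N\infl W.
\]
It is thus admissible. Its cokernel is an extension of $W/N$ by $N/g'(M)$, and so lies in $\cT$.

\smallskip
(2) A $\cP$-deflation followed by a $\cP$-inflation is admissible in $\cA$. Conversely, suppose that a morphism of $\cP$ factors in $\cA$ as $Y\defl M\infl Z$. By Lemma \ref{lem:closure}(1), it is the $\cP$-deflation $Y\to\overline{M}$ followed by the $\cP$-inflation $\overline{M}\infl Z$. So the two notions of admissibility agree on $\cP$. As $\cA$ has enough projectives, its objects are exactly the cokernels in $\Mod(\cP)$ of these morphisms, that is, $\cA=\modad(\cP)$. On both sides the conflations are the short exact sequences of modules with terms in the category.
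\end{proof}

\subsection{The equivalence of 2-categories}\label{sub:equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:forward}, and the existence statement in (2) is Theorem \ref{thm:reconstruction}.

By Propositions \ref{prop:functors} and \ref{prop:forward}, the assignments $\cE\mapsto\modad(\cE)$ and $\Phi\mapsto\Phi_!$ define a $2$-functor $\ExL\to\AEx$. We have just seen that it reaches every object up to equivalence. It is fully faithful on each $\Hom$-category by Proposition \ref{prop:functors}(2), since $\Phi_!h\cong h\Phi$ and $h$ is fully faithful. Now let $\Psi\colon\modad(\cE)\to\modad(\cE')$ be exact and preserve projectives. The functor $\Phi=L\Psi h$ is left exact, because $h$ is left exact and $L\Psi$ is exact. As $\Psi h$ takes representable values, we have $\Psi h\cong h\Phi\cong\Phi_!h$. Proposition \ref{prop:functors}(2) gives $\Psi\cong\Phi_!$, which proves (3).

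Finally, by (3) an exact equivalence $\modad(\cE)\simeq\modad(\cE')$ yields mutually quasi-inverse left exact functors between $\cE$ and $\cE'$. They preserve inflations and, being equivalences, cokernels. So they are exact, and this is the uniqueness statement in (2).
\end{proof}

\section{Exact structures and resolving subcategories}\label{sec:resolving}

In this section $\cC$ is an idempotent complete additive category, so that every finitely generated projective $\cC$-module is representable. We prove Theorem \ref{thm:resolving} by showing that the subcategories in question are Auslander exact.

\subsection{Resolving subcategories and the transpose}

Let $\cP^2(\cC)$ consist of the modules $F$ with a resolution $0\to h_X\to h_Y\to h_Z\to F\to0$. In $\Mod(\cC)$, the modules having a resolution by finitely generated projectives are closed under extensions, direct summands and kernels of epimorphisms \cite[Proposition 2.6]{Eno17}. So are the modules of projective dimension at most two, and hence so is the intersection $\cP^2(\cC)$ of these two classes.

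A subcategory $\cX\subseteq\cP^2(\cC)$ is \emph{resolving} if it is closed under the same three operations and every object of $\cP^2(\cC)$ is a quotient of an object of $\cX$. Given closure under summands, the last condition says that $\cX$ contains the representable functors. A module $F$ has \emph{grade $1$} if $\Hom(F,h_Z)=0$ for all $Z$, while $\Ext^1(F,h_Z)\neq0$ for some $Z$.

For $f\colon X\to Y$ in $\cC$ we have $[f^{\op}]=\coker(\Hom(Y,-)\to\Hom(X,-))$. The \emph{transpose} $\Tr\colon[f]\mapsto[f^{\op}]$ is a duality between the projectively stable categories of $\smod(\cC)$ and $\smod(\cC^{\op})$ \cite{AB69}. The subcategory $\Tr(\cX)\subseteq\smod(\cC^{\op})$ consists of the modules stably isomorphic to the transpose of an object of $\cX$. A module stably isomorphic to $F$ is a summand of some $F\oplus h_Z$. So a resolving subcategory $\cX$ is closed under stable isomorphism, and
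\begin{equation}\label{eq:transpose}
[f]\in\cX\iff[f^{\op}]\in\Tr(\cX).
\end{equation}

\subsection{The classification}

\begin{proposition}\label{prop:resolving}
Let $\cE$ be $\cC$ equipped with an exact structure. Then $\cX=\modad(\cE)$ satisfies \ref{cond:a} and \ref{cond:b}, and a morphism $g$ of $\cE$ is admissible if and only if $[g]\in\cX$.
\end{proposition}

\begin{proof}
By \eqref{eq:resolution} and Proposition \ref{prop:extension}, $\cX$ lies in $\cP^2(\cC)$ and is closed under extensions. It also contains the representable functors.

Let $F$ be the image of an idempotent endomorphism of $G\in\cX$. This idempotent acts on the exact sequence $0\to\ker\eta_G\to G\to h_{LG}\to\coker\eta_G\to0$. Taking images gives an exact sequence $0\to T\to F\to h_Z\to T'\to0$. By Propositions \ref{prop:L}(1) and \ref{prop:A2}, $T$ and $T'$ are effaceable and $\ker(h_Z\to T')$ lies in $\cX$. Hence $F\in\cX$.

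If $F\in\cX$ in \eqref{eq:pushout}, then the exact sequence $0\to[k]\to F'\oplus h_Y\to F\to0$ now shows that $F'\in\cX$. So $\cX$ is closed under kernels of epimorphisms, and is resolving.

Consequently, if $[g]\in\cX$, then the image and kernel of $h_g$ lie in $\cX$. Thus $h_g$ is admissible, and so is $g\cong L(h_g)$. This proves the last assertion. With \eqref{eq:transpose} it gives $\Tr(\cX)=\modad(\cE^{\op})$, which is resolving by the above applied to $\cE^{\op}$. Condition \ref{cond:b} is axiom \ref{ax:ext} for the extension-closed subcategories $\modad(\cE)$ and $\modad(\cE^{\op})$.
\end{proof}

\begin{proposition}\label{prop:isauslander}
A subcategory $\cX$ satisfying \ref{cond:a} and \ref{cond:b} is an Auslander exact category whose projective objects are the representable functors.
\end{proposition}

\begin{proof}
Since $\cX$ is resolving in $\cP^2(\cC)$, it has enough projectives, these are the representable functors, and \ref{ax:dim} holds. Axiom \ref{ax:ext} follows from \ref{cond:b}. Write $\cT={}^{\perp}\cP\subseteq\cX$, and call a morphism $f$ of $\cC$ \emph{good} if $[f]\in\cX$. By \eqref{eq:transpose}, this notion and our hypotheses are self-dual.

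If $f$ is good, then $\im h_f$ and $\ker h_f$ lie in $\cX$, and the latter is projective. So $f$ has a kernel in $\cC$, which is good by Lemma \ref{lem:presentations}(1). Dually, $f$ has a good cokernel.

\smallskip
\emph{Axiom \ref{ax:adm}.} Let $\varphi\colon F\to[g]$ be a morphism of $\cX$ with $[g]\in\cT$, so that $g\colon A\to B$ is a good epimorphism. Choose an epimorphism $h_Y\to F$ and lift $h_Y\to[g]$ to $u\colon Y\to B$. Then $\coker\varphi\cong[(g\ u)]$. As $g$ is epic, there is an exact sequence
\[
0\to\Hom(Y,-)\to[(g\ u)^{\op}]\to[g^{\op}]\to0.
\]
Since $\Tr(\cX)$ is closed under extensions, $(g\ u)$ is good. Thus $\coker\varphi$, and with it $\im\varphi$ and $\ker\varphi$, lie in $\cX$, so $\varphi$ is admissible. Moreover $\coker\varphi\in\cT$, so the exact sequence
\[
\Hom([g],h_Z)\to\Hom(\im\varphi,h_Z)\to\Ext^1(\coker\varphi,h_Z)
\]
has vanishing outer terms. Hence $\im\varphi\in\cT$.

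\smallskip
\emph{Axiom \ref{ax:torsion}.} Let $f\colon X\to Y$ be good with cokernel $c$. Let $j\colon J\to Y$ be the kernel of $c$, and write $f=je$. By Lemma \ref{lem:presentations}(1),(2), we have $[j]\in\cogen(\cP)$ and an exact sequence $0\to[e]\to[f]\to[j]\to0$. In particular $e$ is good, and has a cokernel $d\colon J\to D$. By Lemma \ref{lem:presentations}(3), it remains to show that $D=0$.

The composite $\Hom(D,-)\to\Hom(J,-)\to[j^{\op}]$ is injective. Indeed, if $ad=bj$, then $bf=ade=0$, so $b$ factors through $c$; hence $ad=bj=0$ and $a=0$. Since $j$ is a good monomorphism, axiom \ref{ax:adm} for $\Tr(\cX)$ applies to this composite. It shows that $\Hom(D,-)$ has no nonzero morphism to a representable functor, so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolving}]
By Proposition \ref{prop:resolving} the assignment is well defined, and $\modad(\cE)$ determines the admissible morphisms of $\cE$. The inflations are the monic ones among these, so the assignment is injective. It is surjective by Proposition \ref{prop:isauslander} and Theorem \ref{thm:reconstruction}, because the Yoneda lemma identifies the embedding of Lemma \ref{lem:embedding} with the inclusion $\cX\subseteq\Mod(\cC)$.
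\end{proof}

\end{document}
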